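\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\www}{\omega^{\omega^3}}

\begin{document}

\title[Interlaced trees and a partition relation]{Schedules for interlaced trees and the partition relation $\www\to(\www,3)^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the positive direction of the smallest open case of Erd\H{o}s's problem on countable partition ordinals to a question about finite words: $\www\to(\www,3)^2$ holds provided that every interlacing pattern of two trees admits a schedule of bounded length. For each bound, this hypothesis is decidable. We then construct schedules of length at most $20$ for all separated patterns, and deduce a restriction on every triangle-free graph on $\www$. The partition relation itself is not settled here.
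\end{abstract}

\maketitle

\section{Introduction}

The relation $\alpha\to(\alpha,m)^2$ asserts that every graph on the ordinal $\alpha$ has an independent set of order type $\alpha$ or a complete subgraph on $m$ vertices. It holds for every finite $m$ when $\alpha$ is $\omega$, by Ramsey's theorem, and when $\alpha$ is $\omega^2$, by a theorem of Specker \cite{Sp}. Chang \cite{Ch} proved $\omega^\omega\to(\omega^\omega,3)^2$, and Milner extended this to all $m$; see Larson's proof \cite{L}. Erd\H{o}s \cite{E} asked for a description of all countable $\alpha$ with $\alpha\to(\alpha,3)^2$. Galvin and Larson \cite{GL} showed that above $\omega^2$ only ordinals of the form $\omega^{\omega^\beta}$ can qualify. What is known about these comes from the work of Schipperus \cite{Sc} and Darby \cite{D}, surveyed in \cite{HL}.

\begin{thm}
Let $\alpha=\omega^{\omega^\beta}$, where the Cantor normal form of the countable ordinal $\beta$ is a sum of $k\geq1$ indecomposable ordinals. Then $\alpha\to(\alpha,3)^2$ if $k\leq2$, $\alpha\not\to(\alpha,4)^2$ if $k=3$, and $\alpha\not\to(\alpha,3)^2$ if $k\geq4$.
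\end{thm}

Thus the first undecided ordinal is $\www$. Its elements can be represented by a set $\T$ of finite trees. The way in which two trees interlace is recorded by a finite word, their \emph{pattern}, and the negative results above come from patterns which cannot be shared by all pairs among a few trees. Whether three trees can share a given pattern is a scheduling problem for three cursors. Jiang \cite{J} recently solved this problem for several infinite families and, by computer, for patterns of length at most $17$. The general case is open.

Solving the scheduling problem does not by itself give a triangle in an arbitrary graph. The patterns of edges may vary with the entries of the trees, so that the three sides of a triangle have patterns of very different lengths, and the branching of each tree must be fixed before those patterns are known. Our first result overcomes this for schedules with a bounded number of phases. (Patterns and schedules are defined in Section 2.)

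\begin{thm}\label{main1}
For every $N<\omega$ and every triangle-free graph on $\T$, there is $Y\subseteq\T$ of order type $\www$ such that every edge inside $Y$ has a pattern, and none of these patterns has a schedule with at most $N$ phases.
\end{thm}

\begin{cor}\label{crit}
If there is $N$ such that every pattern has a schedule with at most $N$ phases, then $\www\to(\www,3)^2$.
\end{cor}

Our second result verifies this hypothesis for the \emph{separated} patterns, in which no two consecutive inner runs both have weight greater than $1$. No restriction is placed on the number or the order of the heavy runs.

\begin{thm}\label{main2}
Every separated pattern has a schedule with at most $20$ phases.
\end{thm}

\begin{cor}\label{sep}
Every triangle-free graph on $\T$ has a subset of order type $\www$ inside which every edge has a pattern that is not separated.
\end{cor}

Theorem \ref{main2} fails for trees of height $4$, so it detects a difference between three and four summands. We stress that we have not proved $\www\to(\www,3)^2$: the patterns which are not separated remain to be treated.

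Section 2 introduces trees, patterns and schedules. In Section 3 we prove Theorem \ref{main1}, using an ultrafilter version of the game of Schipperus \cite{Sc}. Section 4 contains the proof of Theorem \ref{main2} and a discussion of what is left.

\section{Preliminaries}

\subsection{Trees and patterns}

A \emph{tree of height $0$} is a one-term sequence of positive integers. A \emph{tree of height $h+1$} is a sequence $\langle m\rangle^\frown t_1{}^\frown\dots{}^\frown t_m$, where $m\geq1$ is its \emph{size} and its \emph{children} $t_i$ are trees of height $h$. The \emph{nodes} of a tree are the tree itself (the \emph{root}) and the nodes of its children. \emph{Leaves} are nodes of height $0$. Let $\T$ be the set of strictly increasing trees of height $3$. Under the lexicographic order, $\T$ has type $\www$.

Let $x,y\in\T$ have no common entry, with $\min x<\min y$. Listing their entries in increasing order produces \emph{runs} which belong alternately to $x$ and to $y$. Number them $-1,0,\dots,e$, so that the odd runs belong to $x$. The pair is \emph{clear} if each of the runs $1,\dots,e$ begins with a leaf. These leaves are its \emph{cuts}.

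The first and last runs of each tree are given weight $3$. The weight of any other run is the height of the smallest node containing both the cut which begins that run and the next cut of the same tree. The list of weights is the \emph{pattern} of the pair. Accordingly, a pattern is a function
\[w:\{-1,\dots,e\}\to\{1,2,3\},\qquad w(-1)=w(0)=w(e-1)=w(e)=3,\]
where $e\geq0$. It determines which cuts of a tree lie in a common node of a given height. We call $w$ \emph{separated} if there is no $i$ with $0\leq i<e-1$ such that $w(i)>1$ and $w(i+1)>1$.

We will use the following theorem of Erd\H{o}s and Milner \cite{EM} in the same way as Larson \cite{L}.

\begin{thm}\label{EM}
If $\nu<\omega_1$ and $1\leq h<\omega$, then every graph on $\omega^{1+\nu h}$ has an independent set of type $\omega^{1+\nu}$ or a complete subgraph on $2^h$ vertices.
\end{thm}

\subsection{Schedules}

The following is a variant of the three-cursor formalism in \cite{J}. For trees $x,y,z$, the cursors $a$, $b$, $c$ count the runs of the pairs $(x,y)$, $(y,z)$, $(x,z)$, respectively. A position of one cursor \emph{faces} the other cursor which reads the same tree:
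\[
\begin{array}{c|ccc}
 & \text{position of }a & \text{position of }b & \text{position of }c\\ \hline
\text{odd} & c & a & a\\
\text{even} & b & c & b
\end{array}
\]
In a \emph{phase}, one cursor moves and the other two rest. There are three kinds:
\begin{itemize}
\item $A[b,c]$, in which $a$ moves and the \emph{rests} $b,c$ are odd;
\item $B[a,c]$, in which $b$ moves and $a,c$ are even;
\item $C[a,b]$, in which $c$ moves, $a$ is odd and $b$ is even.
\end{itemize}

\begin{defi}\label{sched}
A \emph{schedule} for $w$ is a finite sequence of phases with the following properties.
\begin{enumerate}
\item It begins with $A[-1,-1]$, and both rests of the last phase equal $e$.
\item Consecutive phases have different kinds, and the cursor which rests in both of them advances by exactly $1$.
\item The moving cursor traverses the interval $I=[s,t]$ from its previous rest $s$ to its next rest $t$, and $s<t$. In the first phase $s=-1$, and in the last phase $t=e$.
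\item Each rest $r$ \emph{fits} $I$: among the positions of $I$ facing its cursor, those other than $s,t$ have weight at most $w(r)$, and at least one (possibly $s$ or $t$) has weight at least $w(r)$.
\end{enumerate}
\end{defi}

The same definition applies to a triple of patterns, with each cursor reading its own pattern.

Every position of $I$ gives a \emph{step}, which pairs it with the rest that it faces. The last step of a phase is the first step of the next one. A step is \emph{owned} by the tree that its two cursors have in common, and its weight is the smaller of the weights of its two positions.

\begin{lem}\label{steps}
Given a schedule for a triple of patterns, delete the steps owned by one tree. The remaining steps form runs which are numbered by the cursor of the remaining pair. If that cursor reads $w$, then for $0<i<e-1$ the largest weight of a step in run $i$ is $w(i)$.
\end{lem}

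\begin{proof}
In a phase, the two trees read by the moving cursor alternate and the third tree is silent. Together with (2), this shows that a cursor advances exactly when the owner changes within its pair. Every position $i$ as in the statement is a rest or an interior position of some $I$. In both cases (4) provides a step of weight $w(i)$, and no step involving $i$ is heavier.
\end{proof}

\section{From schedules to triangles}

Fix $N$, a triangle-free graph on $\T$, and a non-principal ultrafilter $\U$ on $\omega$.

Two players, Architect and Builder, write a pair of trees entry by entry. Some nodes are \emph{marked}, including both roots. When a marked node of positive height is about to be written, Architect announces a number $k$, which must be positive unless the node is a root. Builder then plays indices $i_1,\dots,i_k$, followed by the size of the node. The children with these indices become marked. At any other node Builder just plays the size, or the entry if the node is a leaf. All of Builder's numbers, including the indices, must increase.

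The first tree is started first. The turn passes to the other tree when the current one is complete, or when it arrives at a marked leaf. That leaf is written when the turn comes back. If a tree arrives at a marked leaf while the other is already complete, the play stops and Architect loses. Every other play produces a clear pair whose cuts are its marked leaves. Architect wins if this pair is an edge and its pattern has a schedule with at most $N$ phases.

Since every play is finite, we can define \emph{winning} positions by recursion. A position with Architect to move is winning if some move leads to a winning position. A position with Builder to move is winning if $\U$-many moves do. All other positions are \emph{losing}.

\begin{lem}\label{lose}
If the initial position is losing, then there is $Y$ as in Theorem \ref{main1}.
\end{lem}

\begin{proof}
Only finitely many positions involve no number above a given bound. Hence there is a set $H=\{h_0<h_1<\cdots\}$ of positive integers with the following property: if a losing position with Builder to move involves only numbers $\leq h_j$, then playing any $h_l$ with $l>j$ leads to a losing position.

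We write single trees as in the game, but call the marked nodes \emph{free}. At a free node of positive height, a number $K$ takes the place of Architect's announcement and is followed by $K$ indices and the size. Cutting just before every free leaf divides this record into \emph{segments}. Starting with the empty record, extend every incomplete record obtained so far by one segment, infinitely many times. Arrange this recursion in type $\omega$, and always form the new segment, including its numbers $K$ and its indices, from the next unused elements of $H$. Let $X$ be the set of completed trees. Then $X=\bigcup_jX_j$, where $X_j$ consists of the trees with the $j$th first segment, and $X_0<X_1<\cdots$.

Consider a non-empty incomplete record $s$. Let $e_1\geq1$ count the unwritten free leaves of its current node of height $1$. Let $e_2$ count the free nodes of height $1$ not yet begun in its current node of height $2$, and let $e_3$ count the free nodes of height $2$ not yet begun. Put
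\[\nu(s)=\omega^2e_3+\omega e_2+(e_1-1).\]
The extensions $s_0,s_1,\dots$ of $s$ by one segment increase lexicographically. If $e_1>1$, then $\nu(s_i)+1=\nu(s)$ for all $i$. If $e_1=1$ and $\nu(s)>0$, then $\nu(s_i)$ tends to $\nu(s)$ from below, because the new numbers $K$ tend to infinity. By induction, the completions of $s$ have order type at least $\omega^{\nu(s)}$.

In particular, $X_j$ has type at least $\omega^{\omega^2\cdot2t_j}$ for some integers $t_j\to\infty$. By Theorem \ref{EM} it has an independent subset $Y_j$ of type $\omega^{\omega^2\cdot t_j}$. The set $Y=\bigcup_jY_j$ has type $\www$.

Let $x\in Y_i$ and $y\in Y_j$, where $i<j$. Their segments occupy disjoint intervals of $H$, so the pair is clear and its cuts are free leaves. Mark the roots and all nodes containing cuts. This gives a play in which Architect announces the numbers of marked children and Builder plays the corresponding indices. Each announcement is at most the number $K\in H$ of its node, and $K$ is smaller than all subsequent moves of Builder. By the choice of $H$, every position of this play is losing. So if $\{x,y\}$ is an edge, its pattern has no schedule with at most $N$ phases.
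\end{proof}

\begin{lem}\label{win}
The initial position is not winning.
\end{lem}

\begin{proof}
Suppose that it is. Fix a winning move at each winning position of Architect, and allow Builder only moves to winning positions.

Let $f$ be a function from the completions of a position into a finite set. Taking $\U$-limits at Builder's moves defines a value of $f$ at this position and at all later ones. To \emph{commit} to $f$ is to require that Builder's later moves preserve this value. Finitely many commitments always leave $\U$-many moves, and at the end of the play each $f$ takes its committed value.

We play three games at once, for $(x,y)$, $(y,z)$ and $(x,z)$. It suffices to complete all three, since this produces a triangle.

Choose a schedule with at most $N$ phases for each pattern that has one. A \emph{landmark} of a cursor is a position within distance $3$ of one of its rests, of $-1$, or of $e$. The \emph{type} of a schedule records the kinds of its phases and, for each cursor, the following data:
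\begin{itemize}
\item the ordered list of its landmarks, with their parities, their weights and the phases in which they are rests;
\item which consecutive landmarks are adjacent, and the largest weight of each parity between consecutive landmarks.
\end{itemize}
There are finitely many types. Commit to the type at the initial position, so that the same type is used in all three games.

Take any three completions respecting the commitments. Use the rests of $a$ from the first, those of $b$ from the second and those of $c$ from the third. The conditions of Definition \ref{sched} depend only on the type, so this is a schedule for the resulting triple of patterns.

Its steps give a \emph{plan} for each tree $t\in\{x,y,z\}$. Place a cut between any two consecutive steps of $t$. Assign it to the game with $t'$ whenever a step of $t'$ occurs between those two steps. Put two cuts in the same node of height $h$ if no step of $t$ between them has weight greater than $h$. By Lemma \ref{steps}, the cuts assigned to either game, together with the nodes containing them, reproduce the marked nodes of $t$ in that game.

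The plan depends on the chosen completions. We show that the list of children of a node can nevertheless be fixed when that node is begun. Divide the cuts of $t$ into \emph{stretches} according to the phases. A phase in which $t$ alternates with $t'$ contributes the cuts between its steps in that phase. These are consecutive cuts of the game with $t'$, and they belong to no other game. A phase in which $t$ is silent contributes at most one cut, which belongs to both games. The first and last cuts of a stretch begin runs numbered by landmarks; call all cuts that do so \emph{landmark cuts}. The step separating two consecutive stretches pairs two landmarks, so the type determines its weight.

Now let $D$ be a node of height $h$ which is marked in both games of $t$. Suppose that, in each game and for each landmark cut of $t$, we know whether it lies before $D$, after $D$, or in the $j$th marked child of $D$, and for which $j$. Then we know which marked children of $D$ are met by each stretch. The children of $D$ in the plan are obtained by concatenating these lists, where the last child of one list is identified with the first child of the next exactly when the separating step has weight less than $h$. Thus the data determine the ordered list of children of $D$ in the plan, and the games in which each child is marked. Once Architect has made the announcements for $D$, the data have finitely many possible values in each game, so we can commit to them. If $D$ is marked in only one game, its list is just the list of its marked children in that game.

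We can now describe the construction. A tree is written whenever it has the turn in both of its games. At a marked node of positive height, obtain Architect's announcements, make the commitments just described, and compute the list of children. Play increasing indices, one for each member of the list, using each index in exactly those games in which that member is marked. Sizes and leaves are played in both games. Every number is chosen larger than all earlier ones and is subject to finitely many conditions from $\U$, so it exists.

By induction, the part already written agrees with the plans given by any three completions respecting the commitments. So the trees arrive at their marked leaves in the order given by the steps. The owner of the next step has the turn in both of its games, because a cut is assigned to the game with $t'$ precisely when $t'$ moves before $t$ resumes. The construction therefore never stalls. As each game is finite, all three are completed.
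\end{proof}

Theorem \ref{main1} follows from Lemmas \ref{lose} and \ref{win}, and Corollary \ref{crit} is immediate. For fixed $N$, a schedule is specified by boundedly many positions, subject to conditions on order, parity and weights. The patterns admitting one are therefore definable in monadic second-order logic on finite words. By the theorem of B\"uchi \cite{B} and Elgot \cite{El}, it is decidable whether the hypothesis of Corollary \ref{crit} holds for this $N$.

\section{Schedules for separated patterns}

If $e$ is even, every pattern has a schedule: take $A[-1,-1]\,B[0,0]$ when $e=0$, and
\[A[-1,-1]\;C[e-1,0]\;A[1,e-1]\;B[e,e]\]
otherwise. For $e=1$ take $A[-1,-1]\,B[0,0]\,A[1,1]$. From now on $w$ is separated, $e\geq3$ is odd, and $n=e-1$. We omit the first phase $A[-1,-1]$ and the last phase $A[e,e]$ from the notation. The reflection $i\mapsto n-i$ preserves parity and takes schedules to schedules.

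A position in $[0,n]$ is \emph{high} if its weight exceeds $1$, and \emph{low} otherwise. Odd positions of weights $2,3$ are labelled $u,U$, and even ones $v,V$. Thus $0$ and $n$ are $V$'s, and every neighbour in $[0,n]$ of a high position is low. Write $i^+$ and $i^-$ for the next and the previous high position.

Each sequence displayed below is checked phase by phase against Definition \ref{sched}. The interval of the moving cursor is read off from the two neighbouring phases. A low rest fits if the interior positions facing it are low. A rest of weight $2$ fits if those positions have weight at most $2$ and the interval contains a high position facing it. A rest of weight $3$ fits if the interval contains a position of weight $3$ facing it.

The sequence $C[r,0]\,A[1,n-1]\,B[t,n]$ is a schedule in three situations:
\begin{itemize}
\item there is no high odd position, $r=1$ and $t=2$;
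\item there is no $U$, $r$ is the last $u$ and $t=r^+$;
\item $r$ is a $U$ and $t=r^+$ is a $V$.
\end{itemize}
So we assume that there is a $U$, and that a high position lies between any $U$ and any $V$.

Let $p'\leq p$ be the first and last $U$. Let $q'$ be the last $V$ before $p'$, and $q$ the first $V$ after $p$. Let $g$ be the word of labels in $(p,q)$, read from $p$ to $q$, and $g'$ the word of labels in $(q',p')$, read from $p'$ to $q'$. Both are non-empty words in $u,v$. Such a word is \emph{mixed} if it contains both letters, and \emph{complex} if some $v$ precedes some $u$. When they exist, $\gamma$ and $\delta$ are the last $u$ and the last $v$ in $(p,q)$.

Let $\rho$ be the first high odd position, $\beta$ the last $V$ before it, and $\tau$ the first high even position after it. Symmetrically, let $\sigma$ be the last high odd position, $\zeta$ the first $V$ after it, and $\theta$ the last high even position before it. The left end is \emph{clean} if $(\beta,\rho)$ contains no $v$, and \emph{dirty} otherwise. It is \emph{short} if $\rho^+=\tau$, and \emph{long} otherwise. These terms apply to the right end by reflection.

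A schedule can always begin with $B[p-1,0]\,C[p,\beta]$. If $B[t,\zeta]$ has been reached and its rests fit as $b$ runs on to $n$, then the schedule can be finished: it ends there if $\zeta=n$, and with $C[t+1,n]$ otherwise. A \emph{crossing} is a sequence of phases leading from $C[p,\beta]$ to $B[q,\zeta]$, in which $b$ has not yet passed $p'$. Every crossing gives a schedule. We display only the intermediate phases.

\begin{lem}\label{cross}
After a reflection if necessary, either there is a crossing, or the right end is dirty, $g$ ends with $u$, and one of the following holds:
\begin{enumerate}
\item[(a)] the left end is clean and $g'$ contains $v$;
\item[(b)] the left end is dirty, $g$ and $g'$ are complex, and $g'$ begins and ends with $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=\beta^+$ if the left end is dirty, and $d=\beta+2$ otherwise. Put $d'=\zeta^-$ if the right end is dirty, and $d'=\zeta-2$ otherwise. If $g$ contains only $u$'s, and the left end is dirty or the right end is clean, use
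\begin{equation}\label{u}
B[p+1,\sigma-1]\;A[d-1,\sigma]\;C[q-1,d].
\end{equation}
If $g$ contains only $v$'s, and the right end is dirty or the left end is clean, use
\begin{equation}\label{v}
B[p+1,d']\;C[p+2,\rho-1]\;A[\rho,\zeta-1].
\end{equation}

For mixed $g$, with $\rho$ a $u$, we combine an entrance with an exit. The entrances are
\begin{align}
&B[p+1,\sigma-1]\;A[\rho,\sigma],\tag{I1}\\
&B[p+1,\theta]\;C[p+2,\rho-1]\;A[\rho,s],\tag{I2}\\
&B[p+1,\theta]\;A[\rho-2,\theta+1]\;C[p^+,\rho-1]\;A[\rho,\sigma].\tag{I3}
\end{align}
Here (I1) requires a clean left end. The other two are used when the left end is dirty and $\theta>p$. In (I2) we take $s=\theta^+$, or $s=\theta+1$ if $g$ begins with $v$. In (I3), $g$ must begin with $u$. The exits from a phase $A[r,\sigma]$ are
\begin{align}
&C[q-1,r+1],\tag{O1}\\
&B[q-2,\sigma+1]\;C[q-1,\tau],\tag{O2}\\
&B[\delta,\sigma+1]\;A[\tau-1,\sigma+2]\;C[q-1,\tau].\tag{O3}
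\end{align}
Here (O1) requires a clean right end. The other two require $r<\tau<p'$. For (O2) there must be no high position in $(r,\tau)$, and for (O3) the word $g$ must end with $v$.

\emph{Both ends clean.} Use \eqref{u}, \eqref{v}, or (I1) followed by (O1).

\emph{Left end clean, right end dirty.} If $g'$ contains only $u$'s, the reflection of \eqref{u} applies. So suppose that $g'$ contains $v$. Then $\tau<p'$, since either $\rho<q'$, or $\rho$ is the first high position in $(q',p')$. If $g$ ends with $v$, use \eqref{v}, or (I1) followed by (O3). Otherwise (a) holds.

\emph{Both ends dirty.} By \eqref{u}, \eqref{v} and their reflections, we may assume that $g$ and $g'$ are mixed. In particular $\rho$ and $\sigma$ are $u$'s. If $g$ is not complex, use
\[B[p+1,\sigma-1]\;A[d-1,\sigma]\;C[\gamma,d]\;B[\gamma+1,d']\;A[\rho,d'+1]\;C[q-1,\rho+1].\]
So assume that $g$ and $g'$ are complex. Then $\tau<p'$ and $\theta>p$.

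If both ends are short, use (I2) with $s=\sigma$, followed by (O2).

If both ends are long and $g$ ends with $v$, let $s=\theta^+$ if $g$ has a $u$ before $\gamma$, and $s=\theta+1$ otherwise. Follow (I2) by
\[B[\gamma-1,s+1]\;C[\gamma,\rho^+-1]\;A[\rho^+,\sigma]\]
and (O3).

If both ends are long and $g$ ends with $u$, let $s=\theta^+$ if $g$ has a $u$ before $\delta$, and $s=\theta+1$ otherwise. Put $r=\tau^-$, and follow (I2) by
\[B[\delta,s+1]\;A[r,s+2]\;C[\delta^+,r+1]\;A[r+2,\sigma]\]
and (O2). The last two displayed phases are omitted if $s+2=\sigma$.

By reflection, it remains to consider a long left end and a short right end. If $g$ ends with $v$, use (I2) with $s=\sigma$, followed by (O3). Otherwise $g$ ends with $u$. Now look at the reflected pattern, whose left end is short, and use the notation for that pattern. If its word $g$ begins with $u$, use (I3) and (O2). If this word begins with $v$ and ends with $u$, follow (I2), with $s=\theta^+$, by
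\[C[\gamma,\rho+1]\;A[\rho+2,\sigma]\]
and (O2). If neither applies, then (b) holds for the original pattern.
\end{proof}

For the rest of the proof, assume the second alternative of Lemma \ref{cross}. Since $g$ ends with $u$ and the right end is dirty, we have $\sigma>q$. We let $c$ cross $(p,q)$ together with $a$.

In case (a), use \eqref{u}, or (I1) and (O1), with $\gamma,q$ in place of $\sigma,\zeta$. In case (b), use
\[B[p+1,\delta]\;C[p+2,\rho-1]\;A[\rho,\delta^+]\;C[\gamma,\rho+1]\;A[\rho+2,q-1].\]
Either way we reach $B[q,q]$, with $b$ starting from some $b_0\in\{\beta+2,\rho+1,\rho+2\}$. We have $b_0<p'$, and $b_0\leq q'$ if $\rho<q'$. Let $R$ be the first high odd position after $q$, and $\bar q$ the last $V$ before $R$.

\begin{lem}\label{finish}
This sequence extends to a schedule if $\bar q=q$. It also does so if $p'<p$ and $[b_0,p)$ contains a $V$.
\end{lem}

\begin{proof}
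First, any phase $B[\bar q,h]$ can be completed, provided that $h\in[q,\bar q]$ is a $V$ and $b$ starts at or before $p$. If $(\bar q,R)$ contains no $v$, continue with $A[n-1,h+1]\,C[R,n]$. Otherwise $h^+$ is even, and we continue with
\[C[\bar q+1,\sigma-1]\;A[\sigma,h^+-1]\;B[R-1,h^+]\;C[R,\zeta]\;B[R+1,n].\]
In both cases $b$ meets $p$ and $q$ during $B[\bar q,h]$, so both rests fit. This proves the first assertion.

Now suppose that $\bar q>q$, and put $T=q^+$, an even position. Continue from $B[q,q]$ with
\[C[q+1,p-1]\;A[p,T-1].\]
The rests of $B[q,q]$ fit because $[b_0,p-1]$ contains $p'$ and a $V$. If $T$ is a $V$, continue with $B[\bar q,T]$ and finish as above.

Suppose that $T$ is a $v$. Let $t=R^-$, and let $q_1$ be the first $V$ after $q$, so that $T<q_1\leq t$. Let $t'$ be the first high even position after $R$, and put $R'=(t')^-$. Continue with
\[B[t,T]\;C[t+1,q].\]
If $(R,n)$ contains a $V$, finish with
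\[B[t+2,t]\;C[t+3,q_1-2]\;A[q_1-1,R]\;C[R',q_1]\;A[q_1+1,n-1]\;B[t',n],\]
omitting the second and third phases if $t+3=R'$. The $V$ in $(R,n)$ makes the rest $q_1$ fit.

If $(R,n)$ contains no $V$, then $\zeta=n$, and $t'$ is a $v$ because the right end is dirty. Put $s=R$ if $R<R'$, and $s=R-2$ otherwise. Finish with
\[A[q+1,s]\;B[R'-1,s+1]\;C[R',T]\;A[T+1,n-1]\;B[t',n].\qedhere\]
\end{proof}

\begin{lem}\label{last}
If Lemma \ref{finish} does not apply, then the reflected pattern has a schedule.
\end{lem}

\begin{proof}
We use the notation for the reflected pattern. The hypotheses become the following.
\begin{itemize}
\item The left end is dirty and $g'$ ends with $u$. There is a last $V$ before $q'$, say $q''$, and $\rho<q''$. The interval $(q'',q')$ contains no high odd position.
\item There is no $V$ in $(p',p)$, and either $p'=p$ or $\sigma<q$.
\item Either the right end is clean and $g$ contains $v$, or both $g$ and $g'$ are complex and $g$ ends with $v$.
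\end{itemize}
We will reach a phase $C[p,f]$ such that $f$ is high and even and $f^+$ is a $u$. Then $f$ and $f^+$ can take the roles of $\beta$ and $\rho$ at a clean left end. If the right end is clean, we finish with \eqref{v}, or with (I1) and (O1). Otherwise we finish with (I1) and (O3); in this case $g'$ is complex, so the first high even position after $f^+$ precedes $p'$.

If $p^-$ is even, take $f=q'$ and begin with
\[B[p^-,0]\;A[q'-1,1]\;C[p,q'].\]

If $p^-$ is odd and $\sigma<q$, take $f=\rho^-$, which is a $v$, and begin with
\[C[p^-,0]\;B[p^-+1,q']\;A[f-1,q'+1]\;C[p,f].\]
Here $g$ is complex and $\sigma=\gamma$. In the last phase $c$ runs from $q'+1$ to $\gamma-1$. It meets a $v$ and no $V$, so the rest $f$ fits.

Finally, suppose that $p^-$ is odd and $\sigma>q$, so that $p'=p$. Let $t$ be the last high even position before $p$, and put $r=t^+$, which is a $u$. Take $f=q'$ and begin with
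\[B[t,0]\;A[q''-1,1]\;C[r,q'']\;B[r+1,q']\;C[r+2,q'-2]\;A[q'-1,f^+]\;C[p,q'].\]
If $q'=q''+2$, omit the fourth and fifth phases. If $q'>q''+2$ and $r+2=p$, omit the fifth and sixth. In the last phase $c$ meets $p$ and $q$, so both rests fit.
\end{proof}

The longest schedules above are the last two of Lemma \ref{finish} in case (b). Including the omitted first and last phases, they have $20$ phases. This proves Theorem \ref{main2}, and Corollary \ref{sep} follows from Theorem \ref{main1}.

The number of weights is essential. Allow the weights $1,\dots,4$, with weight $4$ at the ends. Consider a separated pattern whose high positions in $(0,n)$ are alternately odd and even, beginning with an odd one, and have weights $2,3,4,3,2$. Let $p$ be the middle one, and suppose that there is a schedule. The position $b=p$ must be paired with $a=0$ or $a=n$, and by reflection we may assume the latter. The position $c=p$ must be paired with $a=p$. After that step, the next position of $a$ of weight $3$ can only be paired with $b=p$. Hence $z$ is silent from then until $a=n$. Since $x$ is silent from $a=n$ until $z$ has finished, the steps of $x$ in this period have $c=n-1$, which is low. So the last position of $a$ of weight $2$ is never paired with a high position, a contradiction. Obstructions of this kind underlie the negative results of \cite{D,Sc}. Theorem \ref{main2} shows that no separated pattern provides one for $\www$.

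Two adjacent high positions can prevent a rest from fitting in the schedules above, but they also permit changes of phase which are otherwise unavailable. We have found no pattern without a schedule, and we have not been able to treat all the resulting cases. By Corollary \ref{crit}, a positive answer to the following problem would give $\www\to(\www,3)^2$, and any proposed value of $N$ can be tested by a finite computation.

\begin{prob}
Is there $N$ such that every pattern has a schedule with at most $N$ phases?
\end{prob}

\end{document}
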